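# Equivariant minimizers of the planar 3-body problem: a short proof of the absence of collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barutello, Ferrario and Terracini classified the symmetry groups of the planar three-body problem with homogeneous potential, and showed that equivariant local minimizers of the action avoid collisions unless the group forces them. We give short, self-contained proofs of both results. A collision is removed by one symmetric displacement which, on the blow-up, shortens no side of the triangle. The argument uses no averaging and no special functions, and collisions need not be known to be isolated. We also show that the original statement needs an exception, for a class of groups that its proof does not treat.

*MSC Subj. Class*: Primary 70F10; Secondary 70F16, 70G75, 37C80.

## 1. Introduction and main results

The figure-eight orbit of Chenciner and Montgomery [4] was obtained by minimizing the Lagrangian action among loops with a prescribed symmetry. When the potential is homogeneous of degree $-\alpha$ with $\alpha<2$, a colliding loop can have finite action, so every construction of this kind must show that its minimizer does not collide. For three bodies in the plane, Barutello, Ferrario and Terracini [1] treated all finite symmetry groups together. The aim of this paper is to reach their conclusions by a short and elementary route.

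Marchal [8], see also [3], excluded collisions from minimizers with fixed ends by averaging over a family of variations. Ferrario and Terracini [6] extended the method to the groups with the *rotating circle property*. The proof in [1] takes from [6] the isolation of collisions, the asymptotic estimates, the blow-up and the averaging theorem. One symmetry, the isosceles one, escapes averaging. In [1] it is settled by a series of beta functions, a bound on its tail and a polynomial inequality of degree eight.

We prove the following two theorems. The terminology is that of [1] and is recalled in Section 2. The only new term is *mirror*: the core of $G$, that is, the subgroup acting trivially on time, is a mirror if it has order two and acts on the plane by a reflection.

**Theorem 1.** *Let $G$ be a symmetry group which is not bound to collisions, not fully uncoercive and not homographic. After a change of rotating frame and the removal of redundant symmetries, $G$ is conjugate to a group in Table 1.*

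**Table 1.** The values of $(\rho,\sigma)$ on the least time shift $g$ and on a time reflection $h$. Here $\kappa$ is complex conjugation.

| Name | Order | $g$ | $h$ |
|---|---|---|---|
| Trivial | 1 | $1,\ \mathrm{id}$ | none |
| Line | 2 | $1,\ \mathrm{id}$ | $\kappa,\ \mathrm{id}$ |
| Isosceles | 2 | $1,\ \mathrm{id}$ | $\kappa,\ (12)$ |
| 2-1-choreography | 2 | $1,\ (12)$ | none |
| Hill | 4 | $1,\ (12)$ | $\kappa,\ \mathrm{id}$ |
| 3-choreography | 3 | $1,\ (123)$ | none |
| Lagrange | 6 | $1,\ (123)$ | $\kappa,\ (12)$ |
| $C_6$ | 6 | $\kappa,\ (123)$ | none |
| $D_6$ | 6 | $1,\ (123)$ | $-1,\ (12)$ |
| $D_{12}$ | 12 | $\kappa,\ (123)$ | $-1,\ (12)$ |

**Theorem 2.** *Let $\alpha>0$ and $\omega\in\mathbb R$, and let $G$ be a symmetry group of the action $\mathcal A_\omega$ which is not bound to collisions. A $G$-equivariant local minimizer is collisionless if and only if the core of $G$ is not a mirror.*

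The statement in [1] has no exception, so we explain the difference. A mirror confines the bodies either to a fixed line or to isosceles triangles with a fixed axis. The first case is excluded by a standing hypothesis of [1]. The second is not, but the argument for non-trivial cores in [1, Section 5] assumes that $G$ is not fully uncoercive, which rules out mirrors. The spatial version [5] includes that assumption in its statement. Example 3.2 exhibits a colliding local minimizer with an isosceles mirror, so the exception cannot be removed. Theorem 2 covers every case proved in [1] and decides the remaining ones.

The main simplification concerns the hardest case of [1], an equilateral triple collision at an instant fixed by an isosceles symmetry $h$. There only the third body is displaced. It may then approach one of the others, and a loss has to be weighed against a gain. We displace all three bodies. The incoming and outgoing triangles $\xi^-$ and $\xi^+$ are exchanged by $h$, so $\delta=\xi^++\xi^-$ respects the symmetry. Corresponding sides of the two triangles have equal length, so each side of $\delta$ is the diagonal of a rhombus and makes a non-obtuse angle with both. No distance decreases, and there is no loss to estimate. The same choice handles every pair of congruent limits. In the other cases one limit is collinear, and a displacement can be written down at once.

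Several ingredients are known. Local variations for three bodies appear in Serra and Terracini [10]. Displacements at non-obtuse angles go back to Montgomery [9] and Venturelli [12]. Yu [13, Sections 3 and 5] states that criterion and applies it to triple collisions, and at an instant with trivial isotropy our argument is a variant of his. Two of our displacements for collinear limits are those of [1, Section 6]. The blow-up is due to Terracini and Venturelli, and the use of reparametrizations to control the energy is explained in [3]. The monotonicity behind Proposition 5.4 is Sundman's [11], and far more general asymptotic results are in [2, 6]. What we add is that a non-obtuse displacement can always be chosen symmetric (Lemma 5.7), together with a direct derivation of the little asymptotic information this requires. No result of these papers is used below.

## 2. Preliminaries

### Settings and notation

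We identify the plane with $\mathbb C$, write $J$ for the imaginary unit and put $\langle u,v\rangle=\operatorname{Re}(u\bar v)$. Given masses $m_1,m_2,m_3>0$, let
$$\mathcal X=\Big\{x\in\mathbb C^3:\sum m_ix_i=0\Big\},\qquad x\cdot y=\sum m_i\langle x_i,y_i\rangle,\qquad \|x\|^2=x\cdot x.$$
We write $x_{ij}=x_i-x_j$. With $\mathbb T=\mathbb R/2\pi\mathbb Z$, the action of a loop $x\in\Lambda=H^1(\mathbb T,\mathcal X)$ is
$$\mathcal A_\omega(x)=\int_{\mathbb T}\Big(\tfrac12\|\dot x-J\omega x\|^2+U(x)\Big)dt,\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|^\alpha}.$$

If $x_{ij}(t_0)=0$, then $|x_{ij}(t)|\le C|t-t_0|^{1/2}$. So a colliding loop can have finite action only if $\alpha<2$. In that case we put
$$\beta=\frac2{2+\alpha}\in\big(\tfrac12,1\big).$$
Stretching time by $\lambda$ and space by $\lambda^\beta$ multiplies both $\int\|\dot x\|^2$ and $\int U$ by $\lambda^{2\beta-1}$.

### Symmetry constraints

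A *symmetry group* is a finite subgroup $G\subset O(\mathbb T)\times O(2)\times\Sigma_3$ which permutes only equal masses. Its three projections are denoted by $\tau,\rho,\sigma$. It acts isometrically on $\mathcal X$ by $(gx)_{\sigma(g)i}=\rho(g)x_i$. An element acts complex-linearly if $\rho(g)$ is a rotation, and antilinearly otherwise. By looking at a scalene triangle, one sees that $g$ acts trivially on $\mathcal X$ only if $\rho(g)$ and $\sigma(g)$ are trivial.

The equivariant loops, those with $x(\tau(g)t)=gx(t)$ for all $g$, form the space $\Lambda^G$. The group is *of type R* if $\det\rho=\det\tau$. It is a symmetry group of $\mathcal A_\omega$ when $\omega=0$ or when it is of type R. A *local minimizer* is a loop of finite action which minimizes $\mathcal A_\omega$ in an $H^1$-neighbourhood of itself in $\Lambda^G$.

The group is *bound to collisions* if every loop in $\Lambda^G$ collides, and *homographic* if every such loop is constant up to similarity. It is *fully uncoercive* if it is not of type R and $\mathcal A_0$ is not coercive on $\Lambda^G$. A non-trivial time shift acting trivially on $\mathcal X$ is *redundant*; such elements are removed by shortening the period. The *core* is $K=\ker\tau$.

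From now on, $G$ is not bound to collisions.

**(2.1) Lemma.** *One of the following holds:*

- (a) *$K=1$;*
- (b) *$K$ acts by rotations and its fixed space $\mathcal X^K$ is a complex line;*
- (c) *$K$ is a mirror;*
- (d) *$\rho(K)$ contains a reflection and $\mathcal X^K$ is a real line.*

*Proof.* Let $K_0\subset K$ consist of the elements acting by rotations. If $K_0=1$, we are in case (a) or (c). Otherwise $\mathcal X^{K_0}$ is a proper non-zero complex subspace of $\mathcal X\cong\mathbb C^2$, hence a complex line. Either $K=K_0$, or an element of $K\smallsetminus K_0$ acts on this line as a reflection. ∎

**(2.2) Lemma.** *Let $K=1$ and let $h\in G$ reverse time. Up to relabelling the bodies, either $\sigma(h)=\mathrm{id}$ and $\rho(h)$ is $1$ or a reflection, or $\sigma(h)=(12)$ and $\rho(h)$ is $-1$ or a reflection.*

*Proof.* Since $h^2\in K$, the element $h$ is an involution. It fixes an instant, hence some collisionless configuration. This excludes the two remaining possibilities, $(-1,\mathrm{id})$ and $(1,(12))$. ∎

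## 3. Cores containing a reflection

This section disposes of the degenerate cases (c) and (d). In both, $G$ is not of type R, so $\omega=0$.

**(3.1) Lemma.** *If $K$ is a mirror, then $G$ is fully uncoercive and no collisionless loop is a local minimizer.*

*Proof.* Let $K=\{1,k\}$, let $x\in\Lambda^G$ be collisionless, and let $e\in\mathcal X^G$ be its mean value.

If $\sigma(k)=\mathrm{id}$, the bodies move on a line in a fixed order, and we put $a=e$. If $\sigma(k)=(12)$, then $x_{12}(t)$ is normal to the axis of $\rho(k)$ and has constant direction, and we put $a=(e_{12},-e_{12},0)$. This is $e$ minus its image under the exchange of bodies 1 and 2. That exchange commutes with $G$, because $k$ is central.

In both cases $a\in\mathcal X^G$ and $\langle a_{ij},x_{ij}(t)\rangle>0$ for all $t$ and $i\ne j$. Hence $\mathcal A_0(x+sa)$ is strictly decreasing for $s\ge0$, which proves both claims. ∎

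**(3.2) Example.** We construct a colliding local minimizer by prescribing a winding number, as Gordon [7] did for the Kepler problem. Take $\alpha=3/2$, $m_1=m_2=m$, $m_3=1$ and $M=1+2m$. Let $G$ be the mirror generated by $(1,\kappa,(12))$. It fixes a non-degenerate triangle, so it is not bound to collisions.

An equivariant loop is determined by an arbitrary plane loop $p=x_{13}=a+Jb$, and $x_{12}=2Jb$. The action is $2mF(p)$, where
$$F(p)=\int_{\mathbb T}\Big(\frac{\dot a^2}{2M}+\frac{\dot b^2}2+|p|^{-3/2}+\frac m2|2b|^{-3/2}\Big)dt.$$
Thus $MF(p)\ge\mathcal K(p):=\int_{\mathbb T}\big(\frac12|\dot p|^2+|p|^{-3/2}\big)dt$.

If $p$ vanishes somewhere and $R=\max|p|$, then
$$\mathcal K(p)\ge\sqrt2\int_{\mathbb T}|p|^{-3/4}|\dot p|\,dt\ge8\sqrt2\,R^{1/4},\qquad \mathcal K(p)\ge2\pi R^{-3/2}.$$
The first bound for $R\ge2/3$ and the second for $R\le2/3$ give $\mathcal K(p)>10$.

Let $\Omega$ be the open set of nowhere vanishing $H^1$ loops with winding number one. We have $\mathcal K(e^{Jt})=3\pi<10$. So, for small $\eta>0$, the loop
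$$p_0(t)=e^{Jt}+J\eta\operatorname{sgn}(\sin t)|\sin t|^{3/5}$$
lies in $\Omega$ and has $\mathcal K(p_0)<10$. Along it $|b|^{-3/2}$ is integrable, so $MF(p_0)<10$ when $m$ is small.

A minimizing sequence for $F$ in $\Omega$ is bounded in $H^1$, because in $\Omega$ the maximum of $|p|$ is at most the length of $p$. A subsequence converges weakly and uniformly to some $p$, and $MF(p)<10$ by lower semicontinuity. Hence $p$ never vanishes, lies in $\Omega$, and is a local minimizer. Since $p$ winds around the origin, $b$ has a zero, at which bodies 1 and 2 collide.

**(3.3) Lemma.** *In case (d) there are no local minimizers.*

*Proof.* Write $\mathcal X^K=\mathbb R\xi$. Each element of $G$ sends $\xi$ to $\pm\xi$, and the existence of a collisionless loop forces the sign $+$. So $\Lambda^G$ consists of the loops $u(t)\xi$ with $u$ real and $\tau(G)$-invariant. Suppose that $u\xi$ has finite action. If $u$ does not change sign, adding a small constant of the same sign lowers the action.

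Otherwise $\alpha<2$. Let $T_\pm$ be the measures of the sets $\{\pm u>0\}$, and $A_\pm>0$ their contributions to the action. Put $\lambda(t)=1\pm\varepsilon/T_\pm$ on these sets, and take the origin of time at a fixed point of a time reflection, if there is one. Then $\theta(t)=\int_0^t\lambda$ is a bi-Lipschitz homeomorphism of $\mathbb T$ commuting with $\tau(G)$.

Define $u_\varepsilon$ by $u_\varepsilon\circ\theta=\lambda^\beta u$. As $\varepsilon\to0$, we have $u_\varepsilon\to u$ uniformly and $\int\dot u_\varepsilon^2\to\int\dot u^2$, so $u_\varepsilon\to u$ in $H^1$. The action of $u_\varepsilon\xi$ is
$$(1+\varepsilon/T_+)^{2\beta-1}A_++(1-\varepsilon/T_-)^{2\beta-1}A_-.$$
This is strictly concave in $\varepsilon$, so it has no local minimum at $0$. ∎

## 4. The classification

*Proof of Theorem 1.* In cases (b) and (d) of Lemma 2.1 the group is homographic, and in case (c) it is fully uncoercive. So $K=1$. Then $G$ is generated by its least time shift $g$ (possibly $g=1$) and, if there is one, by a time reflection $h$ fixing $t=0$, with $hgh=g^{-1}$. Once redundant symmetries are removed, $G$ is determined by the values of $(\rho,\sigma)$ on these generators.

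*Groups of type R.* If $g$ shifts time by $2\pi/c$, then $\rho(g)=e^{2\pi Jb/c}$ for an integer $b$. The change of frame $x=e^{Jbt}\tilde x$ makes $\rho(g)=1$ and leaves $h$ unchanged. If there is no $h$, the three conjugacy classes of $\sigma(g)$ give the trivial group and the two choreographies. Otherwise we may take $\rho(h)=\kappa$.

- If $\sigma(g)=\mathrm{id}$, we get the line group or the isosceles group.
- If $\sigma(g)=(12)$, then $\sigma(h)$ or $\sigma(gh)$ is trivial, and we get the Hill group.
- If $\sigma(g)$ is a 3-cycle, then $\sigma(h)$ is a transposition, and we get the Lagrange group.

*Groups not of type R.* Here $\mathcal A_0$ is coercive. It follows that $\mathcal X^G=0$, because for $a\in\mathcal X^G$ and a collisionless $x\in\Lambda^G$ the action of $x+sa$ stays bounded as $s\to\infty$.

If there is no $h$, then $\rho(g)$ is a reflection. An antilinear involution has non-zero fixed vectors, so $\sigma(g)$ must be a 3-cycle. This is $C_6$.

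Otherwise $G$ is generated by the time reflections $h$ and $h'=gh$. One of them, say $h$, acts on the plane by a rotation. By Lemma 2.2, $\mathcal X^{h'}\ne0$. So $h$ cannot act as $(1,\mathrm{id})$, and we may assume that it acts as $(-1,(12))$. Its fixed configurations are those of the form $(v,-v,0)$. If $\sigma(h')$ were $\mathrm{id}$ or $(12)$, then by Lemma 2.2 the element $h'$ would fix one of them with $v\neq0$. Hence $\sigma(h')$ is another transposition. The group is $D_6$ if $\rho(h')=-1$, and $D_{12}$ if $\rho(h')$ is a reflection. ∎

## 5. Parabolic collisions and symmetric displacements

In this section the core is as in (a) or (b) of Lemma 2.1, and $x$ is a local minimizer with a collision at $t=0$. In particular $\alpha<2$. Let $H\subset G$ be the stabilizer of this instant. The elements of $H\smallsetminus K$, if any, act on time by $t\mapsto-t$.

For small $T>0$, the images of $[-T,T]$ under the cosets of $H$ are disjoint. So every $H$-equivariant variation supported in $[-T,T]$ extends to a $G$-equivariant one. On this interval we replace $x(t)$ by $e^{-J\omega t}x(t)$. This removes $\omega$ from the action, and it preserves $H$-equivariance because $G$ is of type R when $\omega\ne0$. Therefore:

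**(5.1)** *The path $x$ locally minimizes $\int_{-T}^T\big(\frac12\|\dot x\|^2+U(x)\big)dt$ among $H$-equivariant paths with the same ends.*

In particular, each half of $x$ is a local minimizer among all paths in $\mathcal X^K$ with the same ends, since a variation of one half extends by zero or by symmetry.

Let $\mathbf k$ be the set of the two or three bodies colliding at $t=0$, and let
$$Y=\{y\in\mathcal X: y_j=0\text{ for }j\notin\mathbf k\},\qquad Z=Y^\perp.$$
The space $Z$ consists of the configurations in which the bodies of $\mathbf k$ coincide. Both spaces are $H$-invariant. For a binary collision $Y$ is a complex line, and for a triple collision $Y=\mathcal X$. If $m_{\mathbf k}$ is the total mass of $\mathbf k$, then
$$y\cdot y'=\frac1{m_{\mathbf k}}\sum_{i<j\text{ in }\mathbf k}m_im_j\langle y_{ij},y'_{ij}\rangle\qquad(y,y'\in Y).\tag{5.2}$$

Write $x=y+z$ with $y\in Y$ and $z\in Z$, so that $y(0)=0$. Write also $U(x)=V(y)+W(x)$, where $V$ collects the interactions inside $\mathbf k$. For small $T$, the function $W$ is smooth near $x([-T,T])$.

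### The blow-up

**(5.3) Lemma.** *Let $I=\|y\|^2$. On $(0,T)$, in the sense of distributions,*
$$\tfrac12\|\dot y\|^2=V(y)+O(1),\qquad \tfrac12\ddot I=\|\dot y\|^2-\alpha V(y)+O(1),$$
*where $O(1)$ denotes a bounded function.*

*Proof.* We use three variations along which the action is differentiable, whatever the set of collision times. Let $\psi\in C_c^\infty(0,T)$.

The variations $x+\varepsilon\psi\zeta$, with $\zeta\in Z^K$, leave $V$ unchanged. They show that $\ddot z$ is the projection of $\nabla W(x)$ on $Z^K$. So $\dot z$ is bounded.

Define $x_\varepsilon$ by $x_\varepsilon(t+\varepsilon\psi(t))=x(t)$. It tends to $x$ in $H^1$, and its action is
$$\int_0^T\Big(\frac{\|\dot x\|^2}{2(1+\varepsilon\dot\psi)}+(1+\varepsilon\dot\psi)U(x)\Big)dt.$$
Differentiating at $\varepsilon=0$ shows that $\frac12\|\dot x\|^2-U(x)$ is constant almost everywhere. This gives the first formula.

Finally, the variation $x+\varepsilon\psi y$ multiplies $V$ by $(1+\varepsilon\psi)^{-\alpha}$. It yields
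$$\int_0^T\Big(\tfrac12\dot I\dot\psi+\big(\|\dot y\|^2-\alpha V(y)+\nabla W(x)\cdot y\big)\psi\Big)dt=0,$$
which is the second formula. ∎

**(5.4) Proposition.** *Along some sequence $\lambda\to0^+$, the paths $y^\lambda(t)=\lambda^{-\beta}y(\lambda t)$ converge uniformly on $[-1,1]$ to a path $q$ of the form*
$$q(\pm t)=(c_\pm t)^\beta\xi^\pm\qquad(0\le t\le1).$$
*Here $c_\pm>0$, and $\xi^\pm\in Y^K$ are unit vectors with $V(\xi^\pm)<\infty$, exchanged by every element of $H\smallsetminus K$. If the collision is triple and $K=1$, each of $\xi^\pm$ is collinear or equilateral.*

*Proof.* Consider $t>0$. By Lemma 5.3, $\frac12\ddot I=(2-\alpha)V(y)+O(1)$. This function is integrable, and after shrinking $T$ it is at least $1$. Since $I(0)=0\le\dot I(0)$, the size $r=\|y\|$ satisfies $r\ge t$ and $\dot r>0$.

Put $s=y/r$ and $w=r^{1/\beta}$, so that $\beta\dot w=r^{\alpha/2}\dot r>0$. Eliminating $V$ from Lemma 5.3 gives
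$$r\ddot r+\dot r^2=\big(1-\tfrac\alpha2\big)\big(\dot r^2+r^2\|\dot s\|^2\big)+O(1).$$
Hence
$$\beta\ddot w=r^{\alpha/2-1}\big(r\ddot r+\tfrac\alpha2\dot r^2\big)=\big(1-\tfrac\alpha2\big)w\|\dot s\|^2+O(t^{\alpha/2-1}).$$
The last term is integrable. Integrating from $t$ to $T$ and using $\dot w(t)>0$, we obtain
$$\int_0^Tw\|\dot s\|^2dt<\infty.\tag{5.5}$$
So $\ddot w$ is integrable, $\dot w$ has a finite limit $c\ge0$ at $0$, and $w=ct+o(t)$.

The first formula of Lemma 5.3, multiplied by $2r^\alpha$, reads
$$2V(s)=\beta^2\dot w^2+w^2\|\dot s\|^2+o(1).$$
Take the mean value over $[\lambda/2,\lambda]$. The term $w^2\|\dot s\|^2$ contributes $o(1)$, by (5.5) and $w=O(t)$. Thus
$$\lim_{\lambda\to0}\ 4\int_{1/2}^1V(s(\lambda t))\,dt=\beta^2c^2.\tag{5.6}$$
Since $V$ has a positive lower bound on the unit sphere of $Y$, we get $c>0$. Now (5.5) and the Cauchy–Schwarz inequality give, for $0<t\le1$,
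$$\|s(\lambda t)-s(\lambda)\|^2\le\log(1/t)\int_0^\lambda u\,\|\dot s(u)\|^2du\longrightarrow0.$$

The same holds for negative times. Choose a sequence along which $s(\pm\lambda)$ converge, and call the limits $\xi^\pm$. They are exchanged by $H\smallsetminus K$, by equivariance. In the product $y^\lambda(t)=(w(\lambda t)/\lambda)^\beta s(\lambda t)$, the first factor converges uniformly to $(c_\pm|t|)^\beta$. The second is bounded and converges uniformly away from $0$. So $y^\lambda\to q$ uniformly. Fatou's lemma in (5.6) gives $V(\xi^\pm)<\infty$.

Suppose finally that the collision is triple and $K=1$, so that $y=x$. Far enough along the sequence, $y^\lambda$ is collisionless on $[\frac12,1]$. By minimality and scaling it solves Newton's equations there, and so does its limit $q$. Hence $\nabla U(\xi)=-\mu\xi$ for $\xi=\xi^+$ and some real $\mu$. Since $m_{\mathbf k}\xi_i=\sum_jm_j\xi_{ij}$, this means
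$$\sum_{j\ne i}m_j\Big(\frac{\alpha}{|\xi_{ij}|^{\alpha+2}}-\frac\mu{m_{\mathbf k}}\Big)\xi_{ij}=0\qquad(i=1,2,3).$$
If $\xi$ is not collinear, the two vectors in each sum are independent. Then all coefficients vanish, and $\xi$ is Lagrange's equilateral triangle. The same applies to $\xi^-$. ∎

### The displacement

**(5.7) Lemma.** *There is a non-zero $\delta\in Y$, fixed by $H$, such that*
$$\langle\delta_{ij},\xi^+_{ij}\rangle\ge0\quad\text{and}\quad\langle\delta_{ij},\xi^-_{ij}\rangle\ge0\qquad\text{for all }i,j\in\mathbf k.$$

*Proof.* **Congruent limits.** Suppose that $|\xi^+_{ij}|=|\xi^-_{ij}|$ for all $i,j\in\mathbf k$. The vector $\delta=\xi^++\xi^-$ is fixed by $H$, and
$$\langle\delta_{ij},\xi^\pm_{ij}\rangle=\tfrac12|\delta_{ij}|^2.$$
This proves the lemma unless $\xi^-=-\xi^+$.

If $\xi^-=-\xi^+$, take $\delta=J\xi^+$. All the products vanish, and $K$ fixes $\delta$. An element $h\in H\smallsetminus K$ satisfies $h\xi^+=-\xi^+$, so it fixes $\delta$ provided it is antilinear. Suppose it were complex-linear. If $K\ne1$, it would act as $-1$ on $\mathcal X^K=\mathbb C\xi^+$, and $G$ would be bound to collisions. If $K=1$, by Lemma 2.2 it would act as $(1,\mathrm{id})$ or $(-1,(12))$. The first fixes $\xi^+$. The second preserves $\xi^+_{12}$, which is non-zero because the invariant set $\mathbf k$ contains 1 and 2. Both contradict $h\xi^+=-\xi^+$.

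**Non-congruent limits.** Two unit vectors of a complex line are congruent, so the collision is now triple and $K=1$. By (5.2), two equilateral triangles of unit norm are also congruent. So one limit, say $\xi^+$, lies on a line $L$. We give $\delta$ up to a translation, since subtracting the centre of mass affects neither the $\delta_{ij}$ nor the symmetry. Below, $v$ is a unit vector of the plane.

If $H=1$, take $v\perp L$ and an index $i$ maximizing $\langle v,\xi_i^-\rangle$. Put $\delta_i=v$ and $\delta_j=0$ for $j\ne i$. The products with $\xi^+$ vanish, and those with $\xi^-$ are non-negative.

If $H=\{1,h\}$, then $\sigma(h)\ne\mathrm{id}$, because $\xi^-=h\xi^+$ is not congruent to $\xi^+$. So we may assume $\sigma(h)=(12)$. For $\delta$ fixed by $h$, the inequalities for $\xi^+$ imply those for $\xi^-$. Lemma 2.2 leaves three possibilities.

- If $\rho(h)=-1$, take $\delta=(v,-v,0)$ with $v\perp L$. All the products vanish.
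- If $\rho(h)$ is a reflection and $\xi_3^+$ lies between the other two bodies, take $\delta=(v,-v,0)$ with $\rho(h)v=-v$. The vectors $\xi^+_{12},\xi^+_{13},\xi^+_{32}$ have the same direction, while $\delta_{12},\delta_{13},\delta_{32}$ are $2v,v,v$. So one of the two signs of $v$ works.
- If $\rho(h)$ is a reflection and $\xi^+_3$ lies at an end, take $\delta=(0,0,v)$ with $\rho(h)v=v$. The vectors $\xi^+_{31},\xi^+_{32}$ have the same direction, so again one of the two signs works. ∎

## 6. Proof of Theorem 2

Cases (c) and (d) of Lemma 2.1 were settled in Lemmas 3.1 and 3.3. In cases (a) and (b), suppose that a local minimizer $x$ has a collision, which we place at $t=0$. Let $q$ and $\delta$ be given by Proposition 5.4 and Lemma 5.7.

Fix $\varepsilon>0$ and put $\varphi(t)=\varepsilon\max(1-|t|,0)\,\delta$. The variation $\lambda^\beta\varphi(t/\lambda)$ is $H$-equivariant, and it tends to $0$ in $H^1$ because $\beta>\frac12$. By (5.1), adding it to $x$ does not lower the action when $\lambda$ is small. The integral of $W$ changes by $O(\lambda)$. Dividing the change of action by $\lambda^{2\beta-1}$, we find
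$$0\le\varepsilon^2\|\delta\|^2-\varepsilon\,\delta\cdot\big(y^\lambda(1)+y^\lambda(-1)\big)+\int_{-1}^1\big(V(y^\lambda+\varphi)-V(y^\lambda)\big)dt+O(\lambda^{2-2\beta}).\tag{6.1}$$

By Lemma 5.7 and (5.2), we have $\delta\cdot q(\pm1)\ge0$ and
$$|q_{ij}+\varphi_{ij}|^2\ge|q_{ij}|^2+|\varphi_{ij}|^2\qquad(i,j\in\mathbf k).\tag{6.2}$$

Let $\lambda\to0$ in (6.1) along the sequence of Proposition 5.4. Pairs with $\delta_{ij}=0$ contribute nothing to the integral. For the other pairs, the right side of (6.2) is positive on all of $[-1,1]$, so $|y^\lambda_{ij}+\varphi_{ij}|^{-\alpha}$ converges uniformly. Applying Fatou's lemma to $|y_{ij}^\lambda|^{-\alpha}$ and then using (6.2), we obtain
$$\sum_{i<j\text{ in }\mathbf k}m_im_j\int_{-1}^1\Big(|q_{ij}|^{-\alpha}-\big(|q_{ij}|^2+\varepsilon^2(1-|t|)^2|\delta_{ij}|^2\big)^{-\alpha/2}\Big)dt\le\varepsilon^2\|\delta\|^2.$$

Every integrand is non-negative. Keep one pair with $\delta_{ij}\ne0$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. Fatou's lemma gives
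$$\frac\alpha2\,m_im_j|\delta_{ij}|^2\int_0^1\frac{(1-t)^2}{|q_{ij}(t)|^{\alpha+2}}\,dt\le\|\delta\|^2.$$
But $|q_{ij}(t)|^{\alpha+2}$ is a constant multiple of $t^2$, so the integral diverges. This contradiction proves the theorem. ∎

## References

1. V. Barutello, D. L. Ferrario, S. Terracini, *Symmetry groups of the planar three-body problem and action-minimizing trajectories*, Arch. Ration. Mech. Anal. 190 (2008), 189–226. Our comments refer to the text of arXiv:math/0404514.
2. V. Barutello, D. L. Ferrario, S. Terracini, *On the singularities of generalized solutions to $n$-body-type problems*, Int. Math. Res. Not. (2008); arXiv:math/0701174.
3. A. Chenciner, *Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry*, Proc. ICM Beijing 2002, vol. III, 279–294.
4. A. Chenciner, R. Montgomery, *A remarkable periodic solution of the three-body problem in the case of equal masses*, Ann. of Math. 152 (2000), 881–901.
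5. D. L. Ferrario, *Symmetry groups and non-planar collisionless action-minimizing solutions of the three-body problem in three-dimensional space*, arXiv:math/0407461.
6. D. L. Ferrario, S. Terracini, *On the existence of collisionless equivariant minimizers for the classical $n$-body problem*, Invent. Math. 155 (2004), 305–362.
7. W. B. Gordon, *A minimizing property of Keplerian orbits*, Amer. J. Math. 99 (1977), 961–971.
8. C. Marchal, *How the method of minimization of action avoids singularities*, Celestial Mech. Dynam. Astronom. 83 (2002), 325–353.
9. R. Montgomery, *Figure 8s with three bodies*, unpublished preprint, as reported in [13].
10. E. Serra, S. Terracini, *Collisionless periodic solutions to some three-body problems*, Arch. Rational Mech. Anal. 120 (1992), 305–325.
11. K. F. Sundman, *Mémoire sur le problème des trois corps*, Acta Math. 36 (1913), 105–179.
12. A. Venturelli, *Application de la minimisation de l'action au problème des $N$ corps dans le plan et dans l'espace*, thesis, Université Paris 7, 2002.
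13. G. Yu, *Shape space figure-8 solution of three body problem with two equal masses*, arXiv:1507.02892.
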